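# Better approximation of minimum-link paths in subquadratic time

Claude

*Autonomous unpublished manuscript*

**Abstract.** In a polygonal domain with $n$ vertices and $h$ holes, the best ratio known for approximating a minimum-link path in subquadratic time has been $O(\sqrt h)$. We give an $\alpha$-approximation in time $n^{o(1)}(n^{4/3}+n^2/\alpha^3)$ for every $\alpha\ge1$. In particular, ratio $n^\varepsilon$ is achievable in truly subquadratic time for every $\varepsilon>0$. We also give a deterministic $O(\alpha)$-approximation in time $O(n\log n+h^{2+o(1)}/\alpha^2)$ for $\alpha\le\sqrt h$. A reduction from clique detection gives evidence that the term $n^2/\alpha^3$ is optimal for combinatorial algorithms.

## 1. Introduction

A *polygonal domain* $P$ is a compact connected region bounded by $h+1$ disjoint simple polygons with $n$ vertices in total. Given distinct $s,t\in P$, let $\mathrm{opt}$ be the least number of segments (*links*) in an $s$–$t$ path in $P$. We work in the real RAM, and $O^*(\cdot)$ hides factors $n^{o(1)}$.

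**Previous results.** Mitchell, Rote and Woeginger [MRW] compute an optimal path in time $O^*(n^2)$. Mitchell, Polishchuk and Sysikaski [MPS] compute an $O(\sqrt h)$-approximation in time $O(n\log n+n\sqrt h+h^{3/2}\log h)$. They also show that $(2-\varepsilon)$-approximation is 3SUM-hard, and ask whether the gap between $2$ and $\sqrt h$ can be reduced. I know of no later improvement of their ratio or running time.

The 3SUM hypothesis has since been refuted [AV]. Fischer [F1] observes that reductions of the kind used in [MPS] can instead be based on the hardness of detecting arithmetic progressions.

**New results.**

**Theorem 1.** For every $\alpha\ge1$, a randomized algorithm finds an $s$–$t$ path in $P$ in expected time
$$O^*\big(n^{4/3}+n^2/\alpha^3\big).$$
With probability at least $1-1/n$, the path has at most $\alpha\cdot\mathrm{opt}$ links.

**Theorem 2.** For $1\le\alpha\le\sqrt h$, a deterministic algorithm finds a path with $O(\alpha\cdot\mathrm{opt})$ links in time $O(n\log n+h^{2+o(1)}/\alpha^2)$.

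For $h=\Theta(n)$, the approximation ratios compare as follows.

| Time, up to $n^{o(1)}$ | [MPS] | This paper |
|---|---|---|
| $n$ | – | $O(n^{1/2})$ |
| $n^{4/3}$ | – | $n^{2/9}$ |
| $n^{3/2}$ | $O(n^{1/2})$ | $n^{1/6}$ |
| $n^{2-\varepsilon}$, $0<\varepsilon\le1/2$ | $O(n^{1/2})$ | $n^{\varepsilon/3}$ |

**Theorem 3.** Fix $0\le\gamma<1/3$ and an integer $g\ge2$. A graph on $B$ vertices can be transformed into an instance with a rectilinear domain of
$$n=O\big(B^{(2g+11)/(2-3\gamma)}\big)$$
vertices, in time linear in this bound. If the graph has a $2g$-clique, then $\mathrm{opt}\le3$. Otherwise $\mathrm{opt}>3n^\gamma$.

Thus an $n^\gamma$-approximation in time $O(n^{2-3\gamma-\varepsilon})$, with $0<\varepsilon\le1-3\gamma$, would detect $2g$-cliques in time $O(B^{(2g+11)(1-\varepsilon/2)})$. For large $g$, this beats exhaustive search by a polynomial factor. So for $\alpha\le n^{2/9}$, the exponent in Theorem 1 is optimal among "combinatorial" algorithms, in the usual informal sense, unless such algorithms can beat exhaustive search for cliques.

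This is not a lower bound for general algorithms. Algebraic methods do beat exhaustive search for cliques [NP], and now also for hypercliques [F2]. Whether a constant ratio is achievable in truly subquadratic time remains open.

**Idea of Theorem 1.** Cut the plane into about $\alpha^2$ triangles, each containing $n/\alpha^2$ vertices, so that any line crosses about $\alpha$ of them. Resolving visibility inside every triangle would cost $n^2/\alpha^2$.

Instead, we record a few random lines in each triangle. Almost every other free chord of the triangle can then be simulated by two recorded chords. A line is harmful only if this simulation fails in many triangles, so we can find it by inspecting a random $1/\alpha$ fraction of them. Inspection saves the third factor of $\alpha$. A hierarchy of finer triangles limits the cost of the failures that remain.

## 2. Preliminaries

Fix an optimal path $\pi$. It has $O(n)$ links. We use three symbolic perturbations, none of which requires knowing $\pi$.

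1. Move each vertex of $P$ infinitesimally to the outer side of both its edges, so that no three vertices are collinear. This enlarges $P$, and a path in the enlarged domain tends to a path in $P$ with no more links.
2. Translate the auxiliary triangles of Lemma 4 by a common infinitesimal vector. Then no corner lies on $\partial P$ or on $\pi$, and no vertex of $P$ or $\pi$ lies on a side.
3. Rotate the axes so that distinct vertices of $P$, of $\pi$, of the triangles and of the rooms defined below have distinct $x$-coordinates.

All other degeneracies are allowed. A line *crosses* a triangle if it meets its interior. We use three known tools.

**(T1) Nets [M2].** Given $N$ points and $r\ge2$, one can deterministically find, in time $Nr^{O(1)}$, a subset of size $O(r\log r)$ that meets every open triangle containing more than $N/r$ of the points.

**(T2) Low-crossing triangulations [HS, W].** Given $k\ge2$ points inside a triangle, one can subdivide it in time $k^{O(1)}$ into $O(k)$ triangles whose interiors avoid the points, so that every line crosses $O(\sqrt k\log k)$ of them. This is the Hershberger–Suri triangulation of the complement of a low-crossing spanning tree.

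**(T3) Batched range searching [M1, Ch].** Take $q$ lines and $m$ objects, each a point or a relatively open segment, ray or triangle, with $q,m\le n^{O(1)}$. In time $O^*((qm)^{2/3}+q+m)$, one can decide for each line whether it meets an object. All $K$ meeting pairs can be reported in $O^*(K)$ additional time. This is multilevel halfplane range searching, since the predicate depends only on the position of the line relative to at most three points.

**Lemma 4 (hierarchy).** Let $S$ be a set of $N\ge2$ vertices of $P$, and let $r=2^{\lceil\sqrt{\log N}\rceil}$. In time $N^{1+o(1)}$, one can construct nested subdivisions $\Pi_j$, for $0\le j\le\lceil\log_rN\rceil$, of a triangle enclosing $P$ into triangles, such that:

- $\Pi_0$ is a single triangle, and every triangle has $N^{o(1)}$ children;
- $\Pi_j$ has at most $N^{o(1)}r^j$ triangles, each containing $O(N/r^j+1)$ points of $S$;
- every line crosses at most $N^{o(1)}r^{j/2}$ triangles of $\Pi_j$.

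*Proof.* In each triangle, apply (T1) to the points in its interior, apply (T2) to the net, and recurse. A triangle with at most one interior point is its own child.

At depth $j$ there are at most $(Cr\log r)^j$ triangles, for a constant $C$. Each has at most $N/r^j+1$ interior points, and a line crosses at most $(C\sqrt r\log^2r)^j$ of them. The choice of $r$ gives $(C\log^2r)^j=N^{o(1)}$. At most six points lie on the boundary of a triangle, so the point count survives the translation. ∎

A *room* of a triangle $\Delta$ is a component of $P\cap\Delta$. It is a polygonal domain whose holes are holes of $P$ lying inside $\Delta$. Its edges on $\partial\Delta$ are its *portals*. A room is *busy* if it contains a vertex of $P$. All other rooms are convex.

Call an edge of a room *long* if it lies on $\partial P$ and has both ends on $\partial\Delta$. Distinct long edges of a room cut off disjoint parts of $\Delta$, each containing a corner. So a room has at most three long edges. Hence a room containing $m$ vertices of $P$ has $O(m+1)$ edges.

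A *route graph* is a graph whose nodes are convex subsets of $P$, and each of whose arcs comes with a path of at most two links in $P$ between its end nodes. A walk of $d$ arcs from a node containing $s$ to a node containing $t$ yields a path with at most $3d+1$ links. Both algorithms build a route graph and run breadth-first search.

## 3. Segments inside one piece

**Lemma 5.** Suppose $P$ is subdivided into polygonal domains (*pieces*) with $N$ vertices in total, the $i$-th piece having $m_i$ holes. Let $\mathcal M$ be the planar map formed by their vertical decompositions. In time
$$O\Big(N\log N+\sum_i m_i^2\log^2N\Big)$$
one can build a route graph on the closed cells (vertices, edges and trapezoids) of $\mathcal M$ with the following property. If a nonvertical segment $pq$ lies in one piece, then any cell containing $p$ is at distance $O(1)$ from any cell containing $q$.

*Proof.* Join incident cells, so that intersecting cells are at distance at most 2.

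Consider a piece with $m$ holes. A *wall* is a vertical extension, up or down, from a vertex. Let $D$ be the multigraph whose nodes are the trapezoids and whose edges are the walls. It is connected and has cycle rank $m$. We use two facts.

- A nonvertical segment in the piece follows a simple path of $D$, meeting the walls of this path in strictly increasing $x$-order.
- If a line meets all walls of a walk in $D$, then it contains a segment in the piece that meets the first and last trapezoids. This holds because consecutive walls lie in a common convex trapezoid.

Fix a rooted spanning tree of $D$.

*Tree paths.* We use a discrete form of Suri's window partition [S]. Make the root a *hub*, and let $K(\text{root})$ be the set of all nonvertical lines. For a child $\tau$ of $\rho$, let $K(\tau)$ consist of the lines of $K(\rho)$ that meet the wall between them. If there are none, make $\tau$ a hub and let $K(\tau)$ consist of all nonvertical lines meeting that wall.

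Join each non-hub $\tau$ to its nearest hub ancestor. Any line of $K(\tau)$ witnesses this arc. Each $K(\tau)$ is a convex polygon in slope–intercept coordinates, obtained from its parent's by two halfplane cuts. With persistent search trees, this takes $O(\log N)$ time per trapezoid.

Suppose a line meets all walls of a downward tree path $\tau_0,\dots,\tau_j$. If $\tau_i$ is a hub with $i\ge1$, then the line belongs to $K(\tau_i),\dots,K(\tau_j)$, so no later node is a hub. Hence $\tau_0$ and $\tau_j$ are at distance $O(1)$. Every tree path consists of two downward paths, so this handles all segments that follow tree paths.

*Corridors* (compare [KMM]). Mark the trapezoids incident to the $m$ non-tree walls, and take the smallest subtree containing them. The *junctions* are the marked nodes and the branching nodes of this subtree. The *corridors* are the non-tree walls and the paths into which the junctions cut the subtree. There are $O(m)$ of each. A simple path of $D$ is either a tree path, or a concatenation of corridors preceded and followed by tree paths. So it remains to handle segments that follow a concatenation of corridors.

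For a corridor $e$, put $\mathrm{lo}_e(\theta)=\max(y-\theta x)$ over the lower endpoints $(x,y)$ of its walls, and $\mathrm{hi}_e(\theta)=\min(y-\theta x)$ over the upper endpoints. The line $y=\theta x+\beta$ meets all walls of $e$ exactly when $\mathrm{lo}_e(\theta)\le\beta\le\mathrm{hi}_e(\theta)$.

Let $f$ be either $e$ itself or a corridor whose walls lie entirely to the left, or entirely to the right, of those of $e$. Define
$$I_{e,f}=\{\theta:\ \mathrm{lo}_f(\theta)\le\mathrm{lo}_e(\theta)\le\mathrm{hi}_f(\theta)\}.$$
This is a closed interval. For $f=e$, the reason is that $\mathrm{lo}_e$ is convex and $\mathrm{hi}_e$ is concave. For $f\ne e$, both $\mathrm{lo}_e-\mathrm{lo}_f$ and $\mathrm{lo}_e-\mathrm{hi}_f$ are strictly monotone, because the slopes of these envelopes are the negated $x$-coordinates of the walls. Once the envelopes are computed, nested binary search finds $I_{e,f}$ in $O(\log^2N)$ time.

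Fix $e$ and one of its end junctions $J_e$. Regard $\theta$ as time, and let corridor $f$ be present during $I_{e,f}$. Add an arc from $J_e$ to every junction that is connected to it by present corridors at some time $\theta$. The line $y=\theta x+\mathrm{lo}_e(\theta)$ witnesses this arc.

These junctions and times are found in $O(m\log m)$ time by offline contraction, as in [E]. Recurse on halves of the sorted list of interval endpoints. In each range, contract the corridors present throughout, delete those absent throughout, and discard isolated nodes not containing $J_e$. At a single time, report the contracted node containing $J_e$. Undo the contractions on the way back, keeping one witness time per node. Each corridor survives in at most two ranges per depth, which gives the bound.

Finally, suppose a segment follows corridors $e_1,\dots,e_l$ from junction $J$ to junction $J'$. Translate its line downward until it first touches the lower endpoint of one of their walls, say in $e_i$. The line still meets all these walls, and it has the form $y=\theta x+\mathrm{lo}_{e_i}(\theta)$. So all of $e_1,\dots,e_l$ are present at time $\theta$, and both $J$ and $J'$ are within distance 1 of $J_{e_i}$. ∎

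## 4. Proof of Theorem 1

We obtain ratio $\kappa\alpha$, for some $\kappa=n^{o(1)}$, whenever $1\le\alpha\le n^{2/9}$. This suffices. For a requested ratio $\alpha'\ge\kappa$, take $\alpha=\min(\alpha'/\kappa,n^{2/9})$. For $\alpha'<\kappa$, use the exact algorithm of [MRW].

### 4.1 The initial graph

Apply Lemma 4 to all vertices of $P$. Use only the levels from $\lceil\log_r\alpha^2\rceil$ (the *top*) to $\lceil\log_r\alpha^3\rceil$ (the *bottom*). Rooms at different levels are regarded as distinct. Each edge of $P$ crosses $O^*(\alpha^{3/2})$ triangles. So all rooms have total size $O^*(n\alpha^{3/2})=O^*(n^{4/3})$, and plane sweep computes them within this time.

Apply Lemma 5 to the bottom rooms. Each has $O(n/\alpha^3)$ holes, so this costs $O^*(n^{4/3}+n^2/\alpha^3)$. At every level, add a node for each portal, adjacent to the edges of $\mathcal M$ on it. Also add a node for each non-busy room, adjacent to its portals. These additions have size $O^*(n^{4/3})$.

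For a busy room $Q$ of a triangle $\Delta$, let $V_Q$ consist of the vertices of $Q$ and the corners of $\Delta$. Put $v_Q=|V_Q|$. At level $j$, we have $v_Q=O(n/r^j)$, and these numbers sum to $O(n)$. Over all levels,
$$v:=\sum_Qv_Q=O^*(n),\qquad \max_Q v_Q=O(n/\alpha^2).\tag{1}$$

### 4.2 Recording lines

Fix a busy room $Q$ of $\Delta$. Let $a,b$ be disjoint portals of $Q$ on different sides of $\Delta$. A line $\ell$ *joins* $a$ and $b$ if it meets both and $\ell\cap\Delta\subseteq Q$. Such a line meets at most one portal on each side.

Identify nonvertical lines with points of the dual plane, and write $p^*$ for the dual line of a point $p$. Let $\mathcal A_Q$ be the arrangement of $\{p^*:p\in V_Q\}$. Its faces are relatively open, of dimension 0, 1 or 2.

**Lemma 6.** The set of lines joining $a$ and $b$ is closed and is a union of faces of $\mathcal A_Q$. For $q$ given lines, all pairs that they join in $Q$ can be found in time $O^*((qv_Q)^{2/3}+q+v_Q)$.

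*Proof.* Any segment in $Q$ from $a$ to $b$ is the entire intersection of its line with $\Delta$. This is clear if the segment meets the interior of $\Delta$. Otherwise it lies in a single portal. Since $a\cap b=\emptyset$, it must then be the whole third side. So joining is equivalent to containing such a segment, which is a closed condition by compactness.

Triangulate $\Delta$ on the vertex set $V_Q$, respecting $Q$. Then $\Delta\setminus Q$ is a union of $O(v_Q)$ relatively open simplices. Whether a line meets one of them, or meets a portal, depends only on its position relative to the points of $V_Q$. This proves the claim about faces. For the algorithm, apply (T3) to these simplices, and locate portals by binary search. ∎

The algorithm *records* certain lines in $Q$. For two sides $A,B$ of $\Delta$, order the portals on each by distance from the corner $A\cap B$. For a portal $a$ on $A$, let $f_B(a)$ be the last portal on $B$ joined to $a$ by a recorded line, or $-\infty$ if there is none. We store only these values, each with a witness line.

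A pair of portals $a\subseteq A$, $b\subseteq B$ is *covered* if
$$f_B(a)\ge b\quad\text{and}\quad f_A(b)\ge a.$$
A covered pair is connected by a path of at most two links. If either inequality is an equality, one witness chord suffices. Otherwise the endpoints of the two witness chords interleave on $\partial\Delta$, so the chords intersect.

A line is *uncovered in $Q$* if it joins a pair that is not covered. Let $U_Q$ be the set of such lines. By Lemma 6, $U_Q$ is a closed union of faces of $\mathcal A_Q$. Recording more lines can only shrink it.

**Lemma 7.** Let $X$ be a multiset of lines. After $q$ independent uniform samples from $X$ are recorded in $Q$, the expected number of members of $X$ uncovered in $Q$ is at most $2v_Q|X|/q$.

*Proof.* Fix a portal $a$ and another side $B$. Sort the members of $X$ that join $a$ to a portal on $B$, in decreasing order of that portal. The $i$-th member reaches beyond $f_B(a)$ only if none of the first $i$ was sampled. The expected number reaching beyond is therefore at most $\sum_{i=1}^{|X|}(1-i/|X|)^q\le|X|/q$. Every uncovered member is counted for one of the at most $2v_Q$ choices of $(a,B)$. ∎

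### 4.3 The algorithm

Let $c$ be a sufficiently large constant. All line samples are uniform and independent.

1. Let $V$ be the disjoint union of the sets $V_Q$, so $|V|=v$. Let $R$ be the set of points obtained from $\lceil v/\alpha\rceil$ independent uniform draws from $V$, together with two vertices of $P$. Let $\Lambda$ be the multiset of lines through pairs of distinct points of $R$. It is not constructed explicitly. We have $|R|=O^*(n/\alpha)$ and $|\Lambda|=O^*(n^2/\alpha^2)$.

2. In each busy room $Q$, record $\lceil\alpha v_Q\rceil$ samples from each of two multisets:
   - $X_Q$, the lines through two distinct points of $V_Q$;
   - $Y_Q$, the lines through a point of $V_Q$ and a different point of $R$.

3. Put $\Lambda_0=\Lambda$. For $i=0,\dots,\lceil c\log n\rceil$, as long as $\Lambda_i\neq\emptyset$:
   - (a) Draw $4v$ lines from $\Lambda_i$ and record them in every busy room.
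   - (b) *Inspect* each busy room independently with probability $1/\alpha$. Let $\Lambda_{i+1}$ consist of the members of $\Lambda_i$ that are uncovered in some inspected room.

4. Implicitly add an arc for every covered pair. Run breadth-first search from a cell containing $s$ to a cell containing $t$.

The result is always a valid path. Step 2 is needed only to make Step 3(b) fast.

### 4.4 The approximation ratio

Below, "with high probability" means with failure probability at most $1/(2n)$.

**Lemma 8.** With high probability, after Step 3 every member of $\Lambda$ is uncovered in $O(\alpha\log n)$ rooms.

*Proof.* Condition on everything before round $i$. By Lemma 7,
$$\mathbb E\,|\Lambda_{i+1}|\le\sum_Q\frac{2v_Q|\Lambda_i|}{4v}=\frac{|\Lambda_i|}2.$$
So the probability that some member survives all rounds is at most $|\Lambda|\,2^{-c\log n}$.

Suppose a member is uncovered in more than $c\alpha\ln n$ rooms when Step 3(b) begins. It is discarded in that step with probability at most $n^{-c}$. Take a union bound over members and rounds. With high probability, every member is discarded, at a time when it is uncovered in at most $c\alpha\ln n$ rooms. This number never increases afterwards. ∎

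**Lemma 9.** With probability at least $1-1/n$, the line of every link of $\pi$ is uncovered in $O(\alpha\log n)$ rooms.

*Proof.* Say that $p\in V$ *separates* dual points $\lambda,\lambda'$ if $p^*$ meets the half-open segment $[\lambda,\lambda')$ without containing it.

Consider the $O(nv^2)$ pairs in which $\lambda$ is the line of a link of $\pi$ and $\lambda'$ is a line through two distinct points of $V$. If a pair has more than $c\alpha\ln n$ separators in $V$, the draws of Step 1 miss all of them with probability at most $n^{-c}$. So with high probability, each pair with no separator in $R$ has $O(\alpha\log n)$ separators in $V$.

Given $\lambda$, take the face containing it in the arrangement dual to $R$. Let $\lambda'\in\Lambda$ be a vertex of the closure of this face. The segment $[\lambda,\lambda')$ stays in the face, so the pair has no separator in $R$. Hence only $O(\alpha\log n)$ of the sets $V_Q$ contain a separator.

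For every other busy room $Q$, the segment $[\lambda,\lambda')$ stays in one face of $\mathcal A_Q$. Since $U_Q$ is a closed union of faces, $\lambda\in U_Q$ implies $\lambda'\in U_Q$. Now apply Lemma 8 to $\lambda'$. ∎

Let $\sigma$ be a link of $\pi$, on the line $\lambda$. Start with the $O^*(\alpha)$ top triangles that $\sigma$ crosses. For a current triangle $\Delta$, let $Q$ be the room containing $\sigma\cap\Delta$. Unless $\Delta$ is at the bottom level, replace it by its children crossed by $\sigma$ whenever

- $\Delta$ contains an endpoint of $\sigma$, or
- $Q$ is busy and $\lambda$ is uncovered in $Q$.

By Lemma 9 there are $O(\alpha\log n)$ replacements, each creating $n^{o(1)}$ triangles. So $\sigma$ is split into $O^*(\alpha)$ subsegments.

For each subsegment, the cells containing its two ends are at distance $O(1)$. At the bottom level, this is Lemma 5. At any other level, the subsegment equals $\lambda\cap\Delta$ and runs between two portals on different sides. Either these portals touch, or the room is not busy, or the pair is covered. In each case the graph connects them by $O(1)$ arcs.

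Summing over the links of $\pi$, the search returns a path with $O^*(\alpha)\cdot\mathrm{opt}$ links.

### 4.5 The running time

**Step 2.** By Lemma 6 and (1), the cost is
$$O^*\Big(\sum_Q\big((\alpha v_Q^2)^{2/3}+\alpha v_Q\big)\Big)=O^*\big(\alpha^{2/3}\,n\,(n/\alpha^2)^{1/3}+\alpha n\big)=O^*(n^{4/3}).$$

**Step 3(a).** Consider level $j$ and put $k=r^j$. A triangle that meets a line in a segment of positive length is crossed by one of two slightly shifted copies of the line. So there are $O^*(\sqrt k)$ such triangles per line, and we find them by descending the hierarchy.

In each such triangle, the line can join portals only in the room containing an endpoint of its chord. Binary search finds this room. Let $q_Q$ be the number of lines sent to $Q$. At this level, $\sum q_Q=O^*(n\sqrt k)=O^*(n^{4/3})$ and $\sum v_Q^2=O(n^2/k)$. Hölder's inequality gives
$$\sum_Q(q_Qv_Q)^{2/3}\le\Big(\sum_Qq_Q\Big)^{2/3}\Big(\sum_Qv_Q^2\Big)^{1/3}=O^*(n^{4/3}).$$
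By Lemma 6, the step costs $O^*(n^{4/3})$.

**Step 3(b).** We list all members of $\Lambda$ that are uncovered in an inspected room, and keep those that belong to $\Lambda_i$.

Let $F_X$, $F_Y$ and $F_\Lambda$ count the pairs $(Q,\ell)$ such that $Q$ is inspected, $\ell$ is uncovered in $Q$, and $\ell$ is a member of $X_Q$, $Y_Q$ or $\Lambda$, respectively. Apply Lemma 7 to Step 2 and to the first execution of Step 3(a). Inspection is independent of the current records, so
$$\mathbb EF_X\le\sum_Q\frac{2v_Q^2}{\alpha^2}=O^*\Big(\frac{n^2}{\alpha^4}\Big),\qquad
\mathbb EF_Y\le\frac{2v|R|}{\alpha^2}=O^*\Big(\frac{n^2}{\alpha^3}\Big),\qquad
\mathbb EF_\Lambda\le\frac{|\Lambda|}{2\alpha}=O^*\Big(\frac{n^2}{\alpha^3}\Big).$$

The listing has three stages.

*(i) Compute $U_Q$ for each inspected room.* Build $\mathcal A_Q$ with a point-location structure, and test one line from each face using Lemma 6. This costs $O^*(v_Q^2)$. By (1), the expected total is $O^*(n^2/\alpha^3)$.

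Every edge of $\mathcal A_Q$ contained in $U_Q$ has an endpoint, which lies in $U_Q$ by closedness. A vertex on $d\ge2$ lines has $2d$ incident edges and represents $\binom d2$ members of $X_Q$. So the sets $U_Q$ of the inspected rooms contain $O(F_X)$ vertices and edges in total.

*(ii) Compute the nonempty sets $p^*\cap U_Q$ for $p\in R$.* The points where lines of $\mathcal A_Q$ cross $p^*$ cut it into open intervals, each lying in one face. If such an interval lies in $U_Q$, then so does an adjacent crossing point. Every crossing point is a member of $Y_Q$. So, over all $p$ and all inspected $Q$, there are $O(F_Y)$ crossing points and intervals in $U_Q$.

Make one call to (T3), for all inspected rooms together, with the $|R|$ dual lines and the $O(F_X)$ vertices and edges from stage (i). It reports $O(F_Y)$ pairs, which give all these crossing points. Test the adjacent intervals by point location. The cost is
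$$O^*\big((F_X|R|)^{2/3}+F_X+|R|+F_Y\big).$$
By Jensen's inequality, the first term has expectation $O^*((n^3/\alpha^5)^{2/3})=O^*(n^2/\alpha^{10/3})$. The expected total is therefore $O^*(n^2/\alpha^3)$.

*(iii) Report the lines.* The line through $p,p'\in R$ is uncovered in $Q$ exactly when $p^*\cap U_Q$ meets $p'^*\cap U_Q$. For each inspected room, merge touching intervals on each dual line, and report all intersecting pairs by plane sweep. This costs $O^*(F_Y+F_\Lambda)$ in total.

**Step 4.** For each busy room and ordered pair of sides $(A,B)$, store the portals $b$ on $B$ in order, in a range-maximum tree with keys $f_A(b)$. When the search processes a portal $a$ on $A$, extract and delete all $b\le f_B(a)$ whose key is at least $a$. Each portal is extracted at most twice, so the implicit arcs cost $O^*(n)$ in total.

There are $O(\log n)$ rounds, so the expected running time is $O^*(n^{4/3}+n^2/\alpha^3)$. This proves Theorem 1. ∎

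## 5. Proof of Theorem 2

Here we cannot afford to construct all rooms. The next lemma avoids this.

**Lemma 10.** Let $\Pi$ be a level of the hierarchy, with $k$ triangles. In time $O((n+k)\log(n+k))$, one can subdivide $P$ into pieces of total size $O(n+k)$, each of which is a room or a convex union of rooms.

*Proof.* Call the vertices of $P$ and the corners of $\Pi$ in $P$ *special points*. Call a room *special* if it contains one. A corner lies in the relative interior of a side of at most one triangle. Together with the bound on long edges, this shows that the special rooms have total size $O(n+k)$.

The pieces are the special rooms and the components of the union of the other rooms. Near any of its points, such a component is a disc, a half-disc, or a convex sector at a crossing of an edge of $P$ with a side. It is closed, connected and locally convex, hence convex by the Tietze–Nakajima theorem. Once the boundaries of the special rooms are known, a plane sweep constructs all the pieces.

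Away from special points, the boundary of a room alternates between portals and long edges, and there are at most three long edges. So a boundary cycle containing special points is covered by walks of $O(1)$ steps starting from those points.

A cycle of a special room that contains no special point has at most six edges. It must be the outer cycle of a room with holes. It is then hit by the upward vertical ray from the highest vertex of those holes. We therefore also shoot upward from the top vertex of every hole, and start a walk at the first point hit on $\partial P$ or on a side. Vertical ray shooting in $P$ and in $\Pi$ separately finds these points.

It remains to advance $O(n+k)$ walks by one step. Consider those moving rightward along edges of $\Pi$. Sweep from left to right over the edges of $P$. Insert each walk at its starting point, and delete it at its first crossing with $\partial P$ or at the end of its edge. Merge walks that are active on the same edge. Walks do not cross one another, and neither do edges of $P$, so there are $O(n+k)$ events. Leftward walks, and walks along $\partial P$, are handled symmetrically. A constant number of sweeps therefore suffices. ∎

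Apply Lemma 4 to one vertex of each hole. (If $h=1$, use only $\Pi_0$.) Let $\kappa r^{j/2}$ be its crossing bound, where $\kappa=h^{o(1)}$. Choose the largest level $j$ with $\kappa r^{j/2}\le\alpha$, or $j=0$ if there is none. Then:

- every line crosses at most $\alpha$ triangles;
- there are at most $h^{1+o(1)}$ triangles;
- every room has at most $h^{1+o(1)}/\alpha^2$ holes.

Apply Lemma 10 and then Lemma 5. Each link of $\pi$ splits into at most $\alpha$ subsegments, each inside one piece. So breadth-first search gives a path with $O(\alpha\cdot\mathrm{opt})$ links.

The pieces have at most $h$ holes in total, so the time is $O(n\log n+h^{2+o(1)}\alpha^{-2}\log^2n)$. If $h\le n^{1/3}$, the second term is $O(n)$. Otherwise $\log^2n=h^{o(1)}$. This proves Theorem 2. ∎

## 6. Proof of Theorem 3

We use parallel screens with narrow slits, as in [GO, MPS]. The new feature is that many disjoint groups of screens each verify the same clique. We may assume that $B$ is large and that the graph, on vertex set $\{0,\dots,B-1\}$, has an edge.

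**Encoding.** Choose distinct primes $p_1,\dots,p_{2g}\in[B,2B]$. Put $N=(2B)^g$, $M=4B^2$ and $L=\binom{2g}2$. An integer pair $(x,y)$ encodes the values
$$u_i=x\bmod p_i\quad(i\le g),\qquad u_i=y\bmod p_i\quad(i>g).$$
By the Chinese remainder theorem, every $2g$-tuple of vertices is encoded by some pair with $0\le x,y<N$. There are $L$ constraints. Constraint $\{i,j\}$ says that $u_i$ and $u_j$ are adjacent vertices.

An integer vector $(a,b)$ *reads* constraint $\{i,j\}$ if, for each $l\in\{i,j\}$, it is congruent modulo $p_l$ to $(1,0)$ when $l\le g$, and to $(0,1)$ when $l>g$. Then $ax+by\equiv u_l\pmod{p_l}$. So the integer $z=ax+by$ determines whether the constraint holds.

**Windows.** Let
$$H=\big\lceil B^{(\gamma(g+4)+1)/(2-3\gamma)}\big\rceil.$$
The reduced fractions in $[0,1]$ with denominator at most $H$ cut $[0,1]$ into $W=\Theta(H^2)$ intervals, called *windows*. The ends $b/a<b'/a'$ of a window are consecutive Farey fractions, so $ab'-a'b=1$.

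By unimodularity, for the $m$-th constraint ($1\le m\le L$) there are integers $\mu\in[1,M]$ and $\nu\in(mM\mu,\,mM\mu+M]$ such that
$$(a'',b'')=\mu(a,b)+\nu(a',b')$$
reads it. The ratios $\nu/\mu$ are distinct for distinct $m$. Hence the $L$ fractions $b''/a''$ are distinct and lie strictly inside the window. All first coordinates are at most $A=3LM^2H$.

**The domain.** Put $\delta=1/(4A)$ and $\eta=1/(16A^2N)$. Start with the box $[-1,2]\times[-1,2N+1]$ in coordinates $(X,Y)$. Let $s=(-\frac12,0)$ and $t=(\frac32,0)$.

For each window end and each constraint vector, written $(a,b)$, place a full-height obstacle (a *screen*) on $|X-b/a|<\eta$. Cut a slit $|Y-z/a|\le\delta$ in it for every allowed integer $z\in[0,2aN]$. At a window end, every $z$ is allowed. At a constraint screen, the allowed $z$ are those that satisfy the constraint.

The screens are disjoint, because their abscissae differ by at least $1/A^2$. The slits in each screen are disjoint, and every screen has at least one. So the result is a connected rectilinear domain, with
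$$n=O(WLAN)=O(H^3B^{g+4})=O\big(B^{(2g+11)/(2-3\gamma)}\big)$$
vertices. Its coordinates are rationals of $O(\log B)$ bits, and it can be written down within the same time bound. The choice of $H$ gives $n^\gamma=O(H^2/B)$, so $W>3n^\gamma$ for large $B$.

**If there is a clique,** let $0\le x,y<N$ encode it. The line $Y=x+yX$ passes through the centre of a slit in every screen. Within a screen, it deviates from that centre by at most $N\eta<\delta$. Adding one link at each end gives $\mathrm{opt}\le3$.

**If there is no clique,** suppose that a link, on the line $Y=\xi+\zeta X$, spans a whole window. At each screen $(a,b)$ of the window there is an allowed $z$ with $|a\xi+b\zeta-z|\le a\delta$. Let $z,z'$ be these values at the two ends. By unimodularity, there are integers $x,y$ with $ax+by=z$ and $a'x+b'y=z'$.

At a constraint screen $(a'',b'')$, with allowed value $z''$, we get
$$|a''x+b''y-z''|\le\mu a\delta+\nu a'\delta+a''\delta=2a''\delta\le\tfrac12.$$
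Both terms on the left are integers, so $a''x+b''y=z''$. Thus $(x,y)$ satisfies every constraint and encodes a clique, a contradiction.

Every $s$–$t$ path therefore has, for each window, a vertex whose abscissa lies strictly inside that window. Hence $\mathrm{opt}>W>3n^\gamma$. ∎
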